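\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Proof of Non-polynomial Non-redundancy\\ for a Boolean Predicate of Arity 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The non-redundancy of a predicate is the largest number of constraints that one can place on $n$ variables so that none is implied by the others. Brakensiek, Guruswami, and Putterman found a Boolean predicate of arity $4$ whose non-redundancy lies between $n^3/2^{O(\sqrt{\log n})}$ and $n^3/2^{\Omega(\log^* n)}$. Their upper bound relies on conditional non-redundancy, the polynomial method, and Fox's bound for the triangle removal lemma.

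We give a short proof of their theorem from first principles. The main observation is that, after a few constraints are discarded, fixing two variables of a non-redundant instance exposes a family of induced matchings. We then bound such families by a one-page entropy argument. No removal or regularity lemma is used.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is \emph{non-redundant} if deleting any constraint enlarges its set of solutions. For a predicate $P$, the size of the largest such instance on $n$ variables is denoted $\NRD(P,n)$. Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} introduced this quantity to study the learning of CSPs from queries, and Brakensiek and Guruswami~\cite{BG25} showed that it governs how far CSPs can be sparsified.

For non-trivial Boolean predicates of arity at most $3$, the work of Chen, Jansen, and Pieterse~\cite{CJP20} and of Khanna, Putterman, and Sudan~\cite{KPS25} shows that the non-redundancy is linear, quadratic, or cubic. Brakensiek, Guruswami, and Putterman~\cite{BGP26a} discovered that arity $4$ behaves differently. Their computer-assisted classification singled out the predicate
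\[
R_{299}=\{0000,0001,0010,0011,0100,0101,1000,1110,1111\},
\]
and they proved that its non-redundancy is not $\Theta(n^\alpha)$ for any $\alpha$.

Later, the same authors~\cite{BGP26b} used a predicate over a three-element domain to separate non-redundancy from chain length, and Brakensiek et al.~\cite{BCG+26} found Boolean predicates of larger arity with non-integral exponents. In~\cite{BGP26b}, the relevant constraints form a linear hypergraph to which the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS78} applies directly. Linearity fails for $R_{299}$, and the analysis in~\cite{BGP26a} is the only earlier one we know for this predicate.

\subsection{Our Contributions}

We give a simpler proof of the following theorem. The other predicates classified in~\cite{BGP26a} are not revisited here.

\begin{theorem}[{\cite[Theorem 1.1]{BGP26a}}]\label{thm:main}
$\displaystyle \frac{n^3}{2^{O(\sqrt{\log n})}}\le \NRD(R_{299},n)\le \frac{n^3}{2^{\Omega(\log^* n)}}$.
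\end{theorem}

The original proof of the upper bound first passes to a conditional predicate of arity $3$, using a triangle inequality for non-redundancy and the polynomial method. It then builds an auxiliary graph from a collection of matchings, limits how many edges one matching can induce in another, and counts two kinds of triangles. Finally, it applies Fox's triangle removal lemma~\cite{Fox11} and controls how many constraints each removed edge accounts for. These steps are needed because the matchings may be neither induced nor edge-disjoint.

Our observation is that both defects vanish if one keeps only the matchings through a common vertex and deletes the edges at that vertex. Write $\RS(n)$ for the largest number of edges in an $n\times n$ bipartite graph that splits into at most $n$ induced matchings. Directly from the definitions, we prove
\begin{equation}\label{eq:sandwich}
\NRD(R_{299},n)\le n^2\bigl(2+\sqrt{\RS(n)}\bigr)
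\qquad\text{and}\qquad
\NRD(R_{299},4n)\ge n\RS(n).
\end{equation}
If one quotes the results of Behrend~\cite{Beh46} and Fox~\cite{Fox11}, as~\cite{BGP26a} does, this already proves Theorem~\ref{thm:main}. However, Fox's theorem is the deepest ingredient of the original proof, and we dispense with it too. We prove the required bound on $\RS(n)$ by repeatedly refining a coloring of the matchings with one random sample. The only facts we use without proof are textbook properties of entropy.

\paragraph{Sources of the ideas.}
The lower-bound instance is that of~\cite{BGP26a}, written directly in arity $4$, and it rests on the constructions of~\cite{Beh46,RS78}. Treating the violation $1001$ separately, and the fact that it gives rise to matchings, also come from~\cite{BGP26a}. The handling of the fourth variable goes back to Brakensiek et al.~\cite{BGJ+25}. Our count of the other violations is the familiar spanning-forest bound for equality constraints, applied to products of two variables.

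An entropy potential that moves by a constant in each round is Fox's idea~\cite{Fox11}. Tao~\cite{Tao06} phrased regularity in terms of information theory, and Moshkovitz and Shapira~\cite{MS16} used Pinsker's inequality in a regularity lemma that recovers Fox's bound. Refining a partition by randomly sampled neighborhoods is also a known device; see Ishigami~\cite{Ish06}, and see Lim~\cite[Proposition 4.2]{Lim26} for a sampling estimate similar to ours. We have not found Lemma~\ref{lem:nrd-upper} or Claim~\ref{clm:refine} in the literature.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:299} proves~\eqref{eq:sandwich}. Section~\ref{sec:rs} bounds $\RS(n)$ from both sides and deduces Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} poses a remaining question.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-$2$ logarithm, and $\log^* n$ for the number of applications of $\log$ needed to bring $n$ to at most $1$. For $P\subseteq\{0,1\}^r$, an \emph{instance} of $\CSP(P)$ consists of variables $V$ and constraints $E\subseteq V^r$. Instances need not be partite, and a variable may repeat within a constraint. An assignment $\psi:V\to\{0,1\}$ acts on tuples coordinatewise.

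\begin{definition}
The instance $(V,E)$ is \emph{non-redundant} if each $e\in E$ has a \emph{witness}: an assignment $\psi_e$ with $\psi_e(e)\notin P$ and $\psi_e(f)\in P$ for all $f\in E\setminus\{e\}$. The largest $|E|$ in such an instance with $|V|=n$ is $\NRD(P,n)$.
\end{definition}

Since variables may go unused, $\NRD(P,n)$ is non-decreasing in $n$.

\subsection{Induced Matchings}

For a matching $M$, let $V(M)$ be the set of vertices it covers.

\begin{definition}
Let $A,B,C$ be disjoint sets of size $n$. A family $(M_a)_{a\in A}$ of possibly empty matchings between $B$ and $C$ is a \emph{Ruzsa--Szemer\'edi (RS) family} if, whenever $a\ne a'$, no edge of $M_{a'}$ has both endpoints in $V(M_a)$. The largest value of $\sum_a|M_a|$ over such families is $\RS(n)$.
\end{definition}

In particular, the matchings of an RS family are edge-disjoint, so $1\le\RS(n)\le n^2$.

\subsection{Entropy}

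Entropy $H$ and relative entropy $D$ are taken with natural logarithms, and all random variables have finite range. We use the following standard facts (see~\cite{CT06}). A variable with $N$ values has entropy at most $\ln N$, with equality if it is uniform. We have $H(Z\mid X)=H(X,Z)-H(X)$ and $H(Z\mid X)\le H(Z\mid f(X))\le H(Z)$ for every function $f$. Writing $P_{Y\mid X}$ for the conditional law of $Y$ given $X$, the two usual formulas for conditional mutual information give
\begin{equation}\label{eq:information}
H(Z\mid X)-H(Z\mid X,Y)=\Ex\, D\bigl(P_{Y\mid X,Z}\,\|\,P_{Y\mid X}\bigr).
\end{equation}
Finally, \emph{Pinsker's inequality} says that $D(\nu\|\nu')\ge 2(\nu(F)-\nu'(F))^2$ for all distributions $\nu,\nu'$ on a finite set and every subset $F$.

\section{Predicate 299}\label{sec:299}

Two descriptions can be read off from the nine tuples of the predicate:
\begin{gather}
R_{299}=\{x\in\{0,1\}^4: x_1x_2=x_1x_3=x_2x_3\}\setminus\{1001\},\label{eq:products}\\
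(x_1,x_2,x_3,1)\in R_{299}\iff x_1=x_2x_3.\label{eq:and}
\end{gather}

\subsection{Upper Bounding the Non-redundancy}

\begin{lemma}\label{lem:nrd-upper}
$\NRD(R_{299},n)\le n^2\bigl(2+\sqrt{\RS(n)}\bigr)$.
\end{lemma}

\begin{proof}
Take a non-redundant instance $(V,E)$ with $|V|=n$, and fix a witness for each constraint. Call $e$ \emph{special} if $\psi_e(e)=1001$, and \emph{ordinary} otherwise.

\emph{Ordinary constraints.} Start with the empty graph on $V\times V$. Insert the ordinary constraints one at a time, letting $e=(a,b,c,d)$ connect the nodes $(a,b)$, $(a,c)$, $(b,c)$. By~\eqref{eq:products}, the labeling $(u,v)\mapsto\psi_e(u)\psi_e(v)$ is constant on each component present before $e$ is inserted, but not on the nodes of $e$. So every insertion reduces the number of components, and there are at most $n^2$ ordinary constraints.

\emph{Special constraints.} For $a,d\in V$, view $M_{a,d}=\{(b,c):(a,b,c,d)\text{ is special}\}$ as a bipartite graph between two copies of $V$. If $e=(a,b,c,d)$ is special, then $\psi_e(d)=1$, so~\eqref{eq:and} gives
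\begin{equation}\label{eq:propagate}
\psi_e(a')=\psi_e(b')\psi_e(c')\qquad\text{for every constraint }(a',b',c',d)\ne e.
\end{equation}
Taking $a'=a$, we see that $\psi_e$ is $1$ on both endpoints of every edge of $M_{a,d}$ other than $(b,c)$. As it is $0$ on $b$ and $c$, the graph $M_{a,d}$ is a matching.

Now fix $b$ and $d$. If $M_{a,d}$ has an edge with left endpoint $b$, let $M'_a$ be $M_{a,d}$ without that edge; otherwise let $M'_a=\emptyset$. We claim that $(M'_a)_{a\in V}$ is an RS family. Suppose that $a\ne a'$ and that $M'_a,M'_{a'}$ are non-empty, so there are special constraints $e=(a,b,c,d)$ and $(a',b,c',d)$. By~\eqref{eq:propagate}, $\psi_e(a')=\psi_e(b)\psi_e(c')=0$. By~\eqref{eq:propagate} again, every edge of $M'_{a'}$ has an endpoint where $\psi_e$ is $0$. But $\psi_e$ is $1$ on all of $V(M'_a)$, which proves the claim.

Summing $\sum_a|M'_a|\le\RS(n)$ over all $b$ and $d$ yields
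\[
\sum_{a,d}|M_{a,d}|\bigl(|M_{a,d}|-1\bigr)\le n^2\RS(n).
\]
By convexity, the average size $m$ of the $n^2$ matchings $M_{a,d}$ satisfies $m(m-1)\le\RS(n)$. Hence the number of special constraints is $n^2m\le n^2\bigl(1+\sqrt{\RS(n)}\bigr)$.
\end{proof}

\subsection{Lower Bounding the Non-redundancy}

\begin{lemma}\label{lem:nrd-lower}
$\NRD(R_{299},4n)\ge n\RS(n)$.
\end{lemma}

\begin{proof}
Take an RS family with $\RS(n)$ edges. Use the elements of $A\cup B\cup C$ as variables, together with $n$ new ones. Impose the constraint $(a,b,c,d)$ whenever $(b,c)\in M_a$ and $d$ is new. For this constraint, set to $1$ exactly the variables in $\{a,d\}\cup(V(M_a)\setminus\{b,c\})$. The constraint itself receives $1001\notin R_{299}$. Any other constraint $(a',b',c',d')$ receives a tuple of $R_{299}$, where $*$ denotes an arbitrary bit:
\begin{enumerate}
\item If $a'\ne a$, then at most one of $b',c'$ is in $V(M_a)$, so it receives $000*$, $001*$, or $010*$.
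\item If $a'=a$ and $(b',c')\ne(b,c)$, it receives $111*$.
\item If $(a',b',c')=(a,b,c)$, then $d'\ne d$, so it receives $1000$.\qedhere
\end{enumerate}
\end{proof}

\section{Ruzsa--Szemer\'edi Families}\label{sec:rs}

Both bounds in this section are known~\cite{Fox11,Beh46,RS78}. We prove them in full.

\subsection{Upper Bounding the Number of Edges}

\begin{lemma}\label{lem:rs-upper}
$\RS(n)\le n^2/2^{\Omega(\log^* n)}$.
\end{lemma}

\begin{proof}
Take an RS family with $\RS(n)=\eps n^2$ edges, and let $T=\{(a,b,c):(b,c)\in M_a\}$. The $M_a$ are edge-disjoint matchings, so any two coordinates of a triple in $T$ determine the third. For $v\in A\cup B$, let $\Gamma(v)$ be the set of elements of $C$ that share a triple with $v$. Then
\begin{equation}\label{eq:unique}
\Gamma(a)\cap\Gamma(b)=\{c\}\qquad\text{for all }(a,b,c)\in T.
\end{equation}
Indeed, if $c'$ is in the intersection, then $(b,c')$ is an edge with both endpoints in $V(M_a)$. It therefore belongs to $M_a$, and so $c'=c$.

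From now on, let $(a,b,c)$ be uniformly random in $T$. For a coloring $\chi$ of $A$, define
\[
\Phi(\chi)=H(b\mid\chi(a))+H(c\mid\chi(a)).
\]
We have $\ln n\ge H(b\mid\chi(a))\ge H(a,b)-H(a)\ge\ln(\eps n)$, and likewise for $c$. Thus $\Phi$ is confined to an interval of length $2\ln(1/\eps)$. On the other hand, $\Phi$ can be lowered by a constant as long as there are few colors.

\begin{claim}\label{clm:refine}
Let $k$ be an integer with $k\ge16/\eps^2$ and $4k^2\le n$. If $\chi$ uses at most $k$ colors, then some coloring $\chi'$ with at most $k2^{k^2}$ colors has $\Phi(\chi')\le\Phi(\chi)-1/4$.
\end{claim}

We finish the lemma before proving the claim. Put $k_0=\lceil16/\eps^2\rceil$, $k_{i+1}=k_i2^{k_i^2}$, and $s=\lfloor8\ln(1/\eps)\rfloor$. If $n\ge4k_s^2$, we could start from the constant coloring and apply the claim with $k_0,\dots,k_s$ in turn. This would lower $\Phi$ by at least $(s+1)/4>2\ln(1/\eps)$, which is impossible. Hence $n<4k_s^2\le k_{s+1}$. Since $k_{i+1}\le2^{2^{k_i}}$, we get
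\[
\log^* n\le\log^* k_0+2(s+1)=O(1+\log(1/\eps)),
\]
that is, $\eps\le2^{-\Omega(\log^* n)}$ for large $n$.
\end{proof}

To prove the claim, we sample a subset of $C$ and use it to build a set $U\subseteq A$. This set contains most of the matchings in the color class of $a$ that cover $b$, but few of those that cover $c$. So membership in $U$ cannot be nearly independent of both $b$ and $c$.

\begin{proof}[Proof of Claim~\ref{clm:refine}]
Let $S$ be the set of values of $k^2$ uniform samples from $C$, independent of each other and of $(a,b,c)$. The coloring $\chi_S(x)=(\chi(x),\Gamma(x)\cap S)$ has at most $k2^{k^2}$ colors, and
\[
U=\{x\in A:\Gamma(x)\cap\Gamma(b)\cap S=\emptyset\}
\]
is a union of its color classes. Let $\mu$, $\beta$, and $\gamma$ be the conditional laws of $a$ given $\chi(a)$, given $(\chi(a),b)$, and given $(\chi(a),c)$, respectively. These are random distributions on $A$, determined by the sampled triple.

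For fixed $S$, apply~\eqref{eq:information} with $X=\chi(a)$, $Y=\chi_S(a)$, and each of $Z=b$ and $Z=c$. Then apply Pinsker's inequality at each outcome $(a,b,c)$ separately, with $F=\chi_S(U)$. Averaging over $S$ and using convexity, we obtain
\begin{align*}
\Phi(\chi)-\Ex\,\Phi(\chi_S)
&\ge \Ex\bigl[2(\beta(U)-\mu(U))^2+2(\gamma(U)-\mu(U))^2\bigr]\\
&\ge\Ex\bigl[(\beta(U)-\gamma(U))^2\bigr]
\ge\bigl(\Ex\,\beta(U)-\Ex\,\gamma(U)\bigr)^2.
\end{align*}
It is therefore enough to show that $\Ex\,\beta(U)\ge3/4$ and $\Ex\,\gamma(U)\le1/4$; then $\chi'=\chi_S$ works for some $S$.

The set $U$ depends only on $b$ and $S$. So, by~\eqref{eq:unique},
\[
\Ex\,\beta(U)=\Pr[a\in U]=\Pr[c\notin S]\ge1-k^2/n\ge3/4.
\]

Next, $\gamma$ is uniform on $W=\{x\in A:\chi(x)=\chi(a),\ c\in\Gamma(x)\}$, so $\gamma(U)=|U\cap W|/|W|$. The pair $(\chi(a),c)$ takes at most $kn$ values, each with probability $|W|/|T|$ for the corresponding $W$. Hence
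\[
\Ex\bigl[1/|W|\bigr]\le kn/|T|.
\]
For the numerator, fix $x\in A$ and $y\in B$, and let $j=|\Gamma(x)\cap\Gamma(y)|$. Exactly $j$ triples have second coordinate $y$ and third coordinate in $\Gamma(x)$. As $S$ is independent of the triple,
\[
\Pr[b=y\text{ and }x\in U\cap W]\le\frac{j}{|T|}\Bigl(1-\frac jn\Bigr)^{k^2}\le\frac{je^{-jk^2/n}}{|T|}\le\frac{n}{k^2|T|}.
\]
Summing over $x$ and $y$ gives $\Ex|U\cap W|\le n^3/(k^2|T|)$. Since $\gamma(U)\le1$, the Cauchy--Schwarz inequality now yields
\[
\Ex\,\gamma(U)\le\Ex\sqrt{\gamma(U)}\le\sqrt{\Ex|U\cap W|\cdot\Ex\bigl[1/|W|\bigr]}\le\frac{n^2}{|T|\sqrt k}=\frac1{\eps\sqrt k}\le\frac14.\qedhere
\]
\end{proof}

\subsection{Lower Bounding the Number of Edges}

\begin{lemma}\label{lem:rs-lower}
$\RS(n)\ge n^2/2^{O(\sqrt{\log n})}$.
\end{lemma}

\begin{proof}
We use Behrend's sphere. For large $n$, put $k=\lceil\sqrt{\log n}\rceil$ and $q=\lfloor n^{1/k}/2\rfloor$, so that $n^{1/k}/4\le q\le2^k$. Vectors in $\{1,\dots,q\}^k$ have at most $kq^2$ different lengths. Hence some set $\Sigma$ of at least $q^k/(kq^2)$ of them has a common length $\rho$. For $a\in\{1,\dots,q\}^k$, define
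\[
M_a=\{(a+u,\,a-u):u\in\Sigma\},
\]
a matching between two copies of $\mathbb Z^k$. There are at most $n$ matchings, and they use at most $(2q)^k\le n$ vertices on each side.

Suppose that an edge of $M_{a'}$ has both endpoints in $V(M_a)$, so it equals $(a+u,a-v)$ with $u,v\in\Sigma$. The endpoints of every edge are at distance $2\rho$, so $\|u+v\|=2\rho$, which forces $u=v$. The midpoint of the edge is then both $a$ and $a'$, so $a=a'$. Padding with isolated vertices and empty matchings thus gives an RS family, and
\[
\RS(n)\ge\frac{q^{2k}}{kq^2}\ge\frac{n^2}{k\,64^k}.\qedhere
\]
\end{proof}

It remains to combine the four lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge4$, Lemmas~\ref{lem:nrd-upper} and~\ref{lem:nrd-lower} and monotonicity give
\[
\lfloor n/4\rfloor\RS(\lfloor n/4\rfloor)\le\NRD(R_{299},n)\le n^2\bigl(2+\sqrt{\RS(n)}\bigr).
\]
The left side is at least $n^3/2^{O(\sqrt{\log n})}$ by Lemma~\ref{lem:rs-lower}. The right side is at most $n^3/2^{\Omega(\log^* n)}$ by Lemma~\ref{lem:rs-upper}.
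\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

By~\eqref{eq:sandwich}, the density $\NRD(R_{299},n)/n^3$ lies between $\RS(n)/n^2$ and its square root, up to constant factors and a constant rescaling of $n$. The gap in Theorem~\ref{thm:main} is thus inherited from the Ruzsa--Szemer\'edi problem. A square root is lost both here and in~\cite{BGP26a}. Can this loss be avoided, so that $\NRD(R_{299},n)=\Theta(n\RS(n))$?

\begin{thebibliography}{BCG+26}

\bibitem[BCG+26]{BCG+26}
J.~Brakensiek, D.~Conlon, V.~Guruswami, X.~He, J.~Nie, M.~Sankar, and H.-H.~H.~Yu.
Upper bounds for CSP non-redundancy via locally decodable codes. arXiv:2610.38664, 2026.

\bibitem[BCK20]{BCK20}
C.~Bessiere, C.~Carbonnel, and G.~Katsirelos.
Chain length and CSPs learnable with few queries. In \emph{AAAI}, 2020.

\bibitem[Beh46]{Beh46}
F.~A.~Behrend.
On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.

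\bibitem[BG25]{BG25}
J.~Brakensiek and V.~Guruswami.
Redundancy is all you need. In \emph{STOC}, 2025. arXiv:2411.03451.

\bibitem[BGJ+25]{BGJ+25}
J.~Brakensiek, V.~Guruswami, B.~M.~P.~Jansen, V.~Lagerkvist, and M.~Wahlstr\"om.
The richness of CSP non-redundancy. arXiv preprint, 2025.

\bibitem[BGP26a]{BGP26a}
J.~Brakensiek, V.~Guruswami, and A.~Putterman.
Classification of non-redundancy of Boolean predicates of arity 4. arXiv preprint, March 2026.

\bibitem[BGP26b]{BGP26b}
J.~Brakensiek, V.~Guruswami, and A.~Putterman.
Separating non-redundancy and chain length. arXiv:2609.17914, 2026.

\bibitem[CJP20]{CJP20}
H.~Chen, B.~M.~P.~Jansen, and A.~Pieterse.
Best-case and worst-case sparsifiability of Boolean CSPs. \emph{Algorithmica}, 82:2200--2242, 2020.

\bibitem[CT06]{CT06}
T.~M.~Cover and J.~A.~Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[Fox11]{Fox11}
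J.~Fox.
A new proof of the graph removal lemma. \emph{Ann. of Math.}, 174:561--579, 2011.

\bibitem[Ish06]{Ish06}
Y.~Ishigami.
A simple regularization of hypergraphs. arXiv preprint, 2006.

\bibitem[KPS25]{KPS25}
S.~Khanna, A.~Putterman, and M.~Sudan.
Efficient algorithms and new characterizations for CSP sparsification. In \emph{STOC}, 2025.

\bibitem[Lim26]{Lim26}
Z.~L.~Lim.
A short proof of Szemer\'edi's theorem via communication complexity. arXiv:2612.44363.

\bibitem[MS16]{MS16}
G.~Moshkovitz and A.~Shapira.
A sparse regular approximation lemma. arXiv:1610.02676, 2016.

\bibitem[RS78]{RS78}
I.~Z.~Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 939--945, 1978.

\bibitem[Tao06]{Tao06}
T.~Tao.
Szemer\'edi's regularity lemma revisited. \emph{Contrib. Discrete Math.}, 1(1):8--28, 2006.

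\end{thebibliography}

\end{document}
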